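\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Densest planar packings with two sizes of discs\\ near the compact radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the largest density of a packing of the plane by discs of radius $1$
and $\rho$ for every $\rho$ in an open interval around $0.545151\cdots$. We do
the same around six of the other eight radii that admit compact packings, and
on one side of each of the last two. Except at the nine radii themselves, the
optimal packings are not compact.
\end{abstract}

\section{Introduction}

How much of the plane can be covered by non-overlapping discs of radius $1$
and $\rho<1$, if the two sizes may be used in any proportion? We call the
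answer $\delta(\rho)$.

Equal discs give $\delta(\rho)\ge\pi/\sqrt{12}$. Blind \cite{bl} and G. Fejes
T\'oth proved equality for $\rho\ge0.743$, and Fernique \cite{fb} extended this
to $\rho\ge0.6468$ and three further intervals. Where $\delta(\rho)$ exceeds
$\pi/\sqrt{12}$, its value has been known only at nine points
$r_1>\dots>r_9$. These are the radii for which there is a compact packing with
both sizes, that is, one whose graph of tangencies is a triangulation
\cite{ka}. Heppes \cite{ha,hb} proved that a compact packing is optimal for
six of them, Kennedy \cite{kb} did so for $r_2=0.545151\cdots$, and B\'edaride
and Fernique \cite{bf} treated all nine.

For nearby radii one gets good packings by opening some contacts of a compact
packing, an idea of L. Fejes T\'oth \cite{ft}. Fernique \cite{fb} compiled
these packings and computed upper bounds which come close to their densities.
He conjectured that they are optimal near $r_1,r_3,\dots,r_8$ and to the left
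of $r_2$. (For $r_4$ see also \cite{cgsy}.) To the right of $r_2$ his bounds
diverge, and he left open whether a better packing exists.

In this paper we determine $\delta(\rho)$ exactly on sixteen of the eighteen
one-sided neighborhoods of the $r_i$. For example, just to the left of $r_2$,
\[
\delta(\rho)=\frac{2\sqrt3\,\pi(1+\rho^2)}{\bigl(\sqrt3\,b+\sqrt{4-b^2}\bigr)^2},
\qquad b=\frac{\rho+\sqrt{3+6\rho}}2 .
\]
At $\rho=r_2$ this is the density bound of \cite{kb}. Just to the right of
$r_2$ the optimum is a packing with twelve discs per unit cell which appears
to be new. It comes from deforming a compact packing other than the one in
\cite{kb}. Its density has slope about $-0.56$ at $r_2$, whereas the lower
bound in \cite{fb} falls to $\pi/\sqrt{12}$ with mean slope about $-0.8$. In
the other cases the optimal packings are of the conjectured kind, and what is
new is the upper bound.

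The method extends the localizing potentials of \cite{kb}. In statistical
mechanics one controls the ground states of a perturbed system by a Peierls
condition, which says that each defect costs a fixed energy. We extract such a
condition from the potentials of \cite{bf}. (Defects were counted in a similar
way at the fixed radius $r_4$ in \cite{fs}.) Away from the defects we use a
second potential, made of Lagrange multipliers for the angle sums, which is
sharp at radius $\rho$. Its derivatives play the role of the equilibrium
stresses of rigidity theory. A slowly varying weight joins the two estimates.
We rely on the computer-verified inequalities of \cite{bf}, but need no
further computer calculation.

Two things are left open. We do not compute the lengths of our intervals. And
to the left of $r_5$ and the right of $r_6$ we find $\delta(\rho)$ only up to
an error $O((\rho-r_i)^2)$.

Section \ref{s_pot} states the theorem and the results we quote. Section
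\ref{s_cell} describes a packing away from its defects. The local estimate is
proved in sections \ref{s_local} and \ref{s_right}, and the defects are
handled in section \ref{s_global}. The appendices contain formulae and the
construction of the optimal packings.

\section{Localizing potentials near a compact packing}
\label{s_pot}

We write $L$ and $S$ for large and small discs, so a triangle of centers has
type $LLL$, $LLS$, $LSS$ or $SSS$. It is {\it tight} if its discs are mutually
tangent. Put
\[
s=1+\rho,\quad H=\sqrt{s^2-1},\quad K=\sqrt{1+2\rho},\quad
\alpha=2\arcsin\frac1s,\quad \beta=2\arcsin\frac\rho s .
\]
The tight $LLS$ triangle has area $H$, apex angle $\alpha$ and base angles
$\alpha'=(\pi-\alpha)/2$. The tight $LSS$ triangle has area $\rho K$, apex
angle $\beta$ and base angles $\beta'=(\pi-\beta)/2$.

The {\it corona} of a disc in a triangulation is the cyclic list of the sizes
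of its neighbors. A small disc with a large neighbor is a {\it key disc}. Let
$P_i$ be the optimal compact packing for $r_i$ in \cite{bf}, and $\delta_i$
its density. Its key discs all have the corona $W_i$ below. Per key disc it
has $n_L$ large discs, $n_S$ small discs, and area $a_0(r_i)$.
\[
\begin{array}{c|c|l|c|c|l}
i&r_i&W_i&n_L&n_S&a_0(\rho)\\ \hline
1&0.6375\cdots&LLLLS&1&1&3H+\rho K\\
2&0.5451\cdots&LLLSS&1&1&2H+\rho K+(\rho^2+2)/\sqrt3\\
3&0.5332\cdots&LLSLS&1/2&1&H+2\rho K\\
4&0.4142\cdots&LLLL&1&1&4H\\
5&0.3861\cdots&LLSSS&1/3&7/6&H+\rho K+\sqrt3\rho^2\\
6&0.3491\cdots&LSLSS&1/6&1&2\rho K+\rho^2/\sqrt3\\
7&0.2807\cdots&LLLS&1/2&1&2H+\rho K\\
8&0.1547\cdots&LLL&1/2&1&3H\\
9&0.1010\cdots&LLSS&1/6&1&H+\rho K+\rho^2/\sqrt3
\end{array}
\]
Let $\kappa=\kappa(\rho)$ be $2\pi$ minus the sum of the tight angles
($\alpha$, $\beta'$ or $\pi/3$) around a disc of radius $\rho$ with corona
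$W_i$. It vanishes at $r_i$ and has positive derivative. We define $a=a(\rho)$
for $\rho$ near $r_i$ in six cases.

\begin{itemize}
\item[I.] For $\rho\ge r_i$, $i\ne2,6$, let
$a=a_0-H+\frac12s^2\sin(\alpha+\kappa)$.
\item[II.] For $\rho\le r_i$, $i=1,3,6,7$, let
$a=a_0-\rho K+\frac12s^2\sin(\beta-\kappa)$.
\item[III.] For $\rho\le r_2$, let
$a=(\sqrt3\,b+\sqrt{4-b^2})^2/(2\sqrt3)$ with $b=(\rho+\sqrt3K)/2$.
\item[IV.] For $\rho\le r_i$, $i=4,8,9$, let $a=8H/s^2$, $\sqrt3$, $1/\sqrt3$,
respectively.
\item[V.] For $\rho\ge r_2$, let $\psi$ be the solution near $0$ of
$y^2+z^2-2yz\cos\gamma=4$, where
\[
y=2s\sin\frac{\alpha+\kappa}2,\quad z=2s\sin\frac{\alpha+\psi}2,\quad
\gamma=\frac\pi3+\frac{\psi-\kappa}2,
\]
and let
\begin{align*}
a=a_0&+\frac{s^2}6\bigl[2\sin(\alpha+\kappa)+\sin(\alpha+\psi)
+\sin(\alpha+\kappa-\psi)\bigr]\\
&+\frac{yz\sin\gamma}6-\frac{4H+\sqrt3}3 .
\end{align*}
\item[VI.] For $\rho\le r_5$, let $a=\sqrt3$. For $\rho\ge r_6$, let
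$a=(4+7/\sqrt3)\rho^2$.
\end{itemize}

\begin{theorem}
There is an $\epsilon>0$ such that if $|\rho-r_i|<\epsilon$, then in cases
I--V
\begin{equation}
\delta(\rho)=\frac{\pi(n_L+n_S\rho^2)}{a(\rho)},
\label{main}
\end{equation}
and a periodic packing attains this density. In case VI the left side of
\eqref{main} is at least the right side, and exceeds it by
$O((\rho-r_i)^2)$ at most.
\end{theorem}

The lower bounds are in appendix \ref{a_pack}. For the upper bounds we fix $i$
and write $r=r_i$ and $\tau=|\rho-r|$.

For a triangle $T$ let $A(T)$ be its area and $D(T)$ the total area of the
three disc sectors at its corners. When the radii are $1$ and $r$, its
{\it excess} is $\delta_iA(T)-D(T)$. Let $T^*$ be the tight triangle of the
same type for these radii, $E^*(T)$ the excess of $T^*$, and $\phi^*$ the
angle of $T^*$ corresponding to an angle $\phi$ of $T$. Since
$\delta_i>\pi/\sqrt{12}$, we have $E^*>0$ for the types $LLL$ and $SSS$.

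A packing is saturated if no disc can be added. In the FM (additively weighted
Delaunay) triangulation of such a packing, the edge lengths are bounded and
the angles are bounded away from $0$ \cite[section 4]{bf}. Here is the result
we quote.

\begin{proposition}[B\'edaride and Fernique \cite{bf}]
\label{p_bf}
In an FM triangulation of a saturated packing with radii $1$ and $r$, one can
assign a number $V$ to each corner and a number $U$ to each side of each
triangle so that the following hold, with constants independent of the
packing.
\begin{itemize}
\item[(a)] The three $V$'s of $T$ sum to $E^*(T)$. In $P_i$ the $V$'s around
each vertex sum to zero. $V$ depends only on the type of $T$ and the disc at
the corner, with one exception: for $i=5$ an $SSS$ triangle has at most two
vertices with corona $W_5$, each of these gets $E^*(T)/2$, and the others
share the rest equally. For $i\ne2,6$, $V=0$ at the large corners of $LLS$ and
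$LSS$ triangles.
\item[(b)] $U$ is bounded and vanishes on triangles close enough to tight. The
two values of $U$ at an edge have non-negative sum.
\item[(c)] For each size of disc there are constants $0\le m<m'$ and
$0\le Z<Z'$ with the following property. At the corners at discs of that size
put
\[
p=\min(Z,\,V+m|\phi-\phi^*|),\qquad p'=\min(Z',\,V+m'|\phi-\phi^*|).
\]
Then the sum of $p$ around each vertex is non-negative, and the excess of each
triangle is at least the sum of its three values of $p'$ and its three values
of $U$.
\end{itemize}
\end{proposition}

The strict inequalities $m<m'$, $Z<Z'$ are essential for us. They express the
margin stated in \cite[section 3]{bf}: the verification was run with the
tabulated constants replaced by intervals, such as $[0.0005,0.0006]$ for $m$
at small discs when $i=1$. We take the two endpoints. At large discs with
$i\ne2,6$ all the $V$'s are non-negative, so we take $m=Z=0$ and let $m',Z'$
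be the positive constants of \cite{bf}.

For $i=2$ one may instead use the Delaunay triangulation and the potential of
\cite{kb}, with $m=0.119$, $m'=0.12$, $Z=0.09$ and $Z'=0.1$. (The lower cap
suffices because a vertex has at most $17$ corners, each with $V>-0.003$.)

\section{Defects and cells}
\label{s_cell}

By cutting out a large square and repeating it, we see that it is enough to
bound the density of a periodic packing with radii $1$ and $\rho$ and a large
period. All sums below are over one period.

Dilate the set of centers by $\max(1,r/\rho)$ and give the discs radii $1$ and
$r$. This is again a packing. Add small discs periodically until it is
saturated, and take a periodic FM triangulation, with the numbers supplied by
proposition \ref{p_bf}. Now undo the dilation and give all small discs radius
$\rho$, including the added ones. The angles are unchanged, and lengths change
by $O(\tau)$.

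The {\it gap} $g_e$ of an edge is its length minus the radii at its ends. It
is non-negative unless an end is an added disc. Let $G(T)$ be the sum of
$|g_e|$ over the sides of $T$. Let $G_v$ and $V_v$ be the sums of $G(T)$ and
of $V$ around the vertex $v$. Given a small $\eta>0$, we call $v$ a
{\it defect} if it was added, or $G_v>\eta$, or $V_v\ne0$.

We will choose first $\eta$, then a number $\theta\in(0,1)$, and then
$\epsilon\le\eta$. The positive constants $c,C$ and those implied by
$O(\cdot)$ do not depend on these choices or on the packing.

\begin{lemma}
\label{l_struct}
If $\eta$ is small, the following hold at graph distance more than $3$ from
the defects.
\begin{itemize}
\item[(a)] Key discs have corona $W_i$. Other small discs occur only for
$i=5$. In that case each of them has six neighbors, all key discs, and every
$SSS$ triangle has exactly two key vertices.
\item[(b)] If $i\ne2$ there are no $LLL$ triangles.
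\item[(c)] If $i=2$, the ten triangles that meet an $SSS$ triangle form a
hexagon, called a shield. Its corners are alternately sharp (near $2\alpha'$)
and blunt (near $2\alpha'+\beta$). Each large disc is at one sharp corner, one
blunt corner and two $LLL$ triangles.
\end{itemize}
\end{lemma}

\begin{proof}
The sum of $\phi^*$ around a vertex takes finitely many values. At a vertex
which is not a defect it is $2\pi+O(\eta)$, and so it equals $2\pi$. Since
$\pi/3<\alpha<\pi$ and $\pi/3<\beta'<\pi/2$, the only coronas of a key disc
that can have this sum are $W_1,\dots,W_9$ and $LLLLL$. By monotonicity each
has it for just one radius, namely $r_1,\dots,r_9$ and $0.701\cdots$. (This
classification is from \cite{ka}.) A small disc with no large neighbor lies in
six $SSS$ triangles. It has $V_v>0$ unless $i=5$ and all its neighbors have
corona $W_5$. With proposition \ref{p_bf}(a) this gives (a).

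For $i\ne2,6$ a vertex of an $LLL$ triangle has $V_v>0$. The same is true for
$i=6$: by (a) there are no $LLS$ triangles, so all triangles at that vertex
are $LLL$. This gives (b).

For $i=2$ the shape of a shield is read off from $W_2$. At $r_2$ its angles
are approximately $99.34^\circ$ and $140.66^\circ$, and their sum is
$240^\circ$. So $j$ sharp corners, $k$ blunt corners and some angles of
$60^\circ$ can total $360^\circ$ only if $j=k\le1$. If $j=k=0$, then $V_v>0$.
\end{proof}

Divide each triangle equally among its key vertices. For $i=2$, divide each
$LLL$ triangle equally among its vertices, and let each large disc pass its
shares to the key disc next to its sharp corner. The shares of a key disc $v$
make up its {\it cell}, and $a_v$ is their total area. Every cell contains the
same amount of each type of triangle as a cell of $P_i$. Replacing its
triangles by tight ones would give it area $a_0(\rho)$.

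Let $d(v)$ be the graph distance from $v$ to the defects, and
\[
\chi(v)=\min\bigl(1,e^{-\theta(d(v)-20)}\bigr).
\]
If there are no defects, $\chi=0$. On an edge or triangle let $\chi$ be its
value at one of the vertices. For a function $f$ on vertices, edges or
triangles we write
\[
\av f=\sum_x(1-\chi(x))f(x).
\]
Only places far from the defects contribute. Put
\[
\mathcal E=\theta\sum_v\chi(v)G_v+\tau\sum_v\chi(v).
\]
We write $P\simeq Q$ if $|P-Q|\le C\mathcal E$, and $P\gtrsim Q$ if
$P\ge Q-C\mathcal E$.

Suppose a term of size $O(G_v+\tau)$ is moved from one place to another, both
within distance $5$ of $v$. A sum weighted by $\chi$ or $1-\chi$ then changes
by $O(\theta\chi(v)(G_v+\tau))$. So a bounded number of such moves for each
$v$ preserves the sum up to $\simeq$. We call these moves {\it transfers}.

Let $\tilde a=a$ in cases I--V, and $\tilde a=a-C_0\tau^2$ in case VI with
$C_0$ a large constant. The next two sections prove, for small $\eta$, that
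\begin{equation}
\av{a_v-\tilde a}\gtrsim0 .
\label{local}
\end{equation}

\section{Local proof of the bound}
\label{s_local}

In this section and the next we are far from the defects, so all gaps lie in
$[0,\eta]$. Let $\phi_S(T)$ be the sum of the angles of $T$ at small discs.
For a multiplier $\mu$ put
\[
F(T)=A(T)+\tfrac12\mu\,\phi_S(T),\qquad f(T)=F(T)-F(T^\rho),
\]
where $T^\rho$ is the tight triangle of the same type for radii $1$ and
$\rho$. Let $f_v$ be the sum of $f$ over the cell of $v$, weighted by the
shares. The angles at a key disc exceed those of the triangles $T^\rho$ by a
total of $\kappa$, and at any other small disc by a total of zero. So
transfers give
\begin{equation}
\av{a_v-a_0+\tfrac12\mu\kappa}\simeq\av{f(T)}\simeq\av{f_v}.
\label{lagr}
\end{equation}
By appendix \ref{a_form}, the derivatives of $F$ with respect to the sides at
$T^\rho$ are $1/\sqrt3$ for $LLL$, $\rho/\sqrt3$ for $SSS$, and
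\begin{equation}
\begin{array}{c|cc}
&\text{base}&\text{leg}\\ \hline
LLS&(s^2-2+\mu)/(2H)&(s^2-\mu)/(2sH)\\
LSS&(s^2-2\rho^2-\mu)/(2K)&\rho(s^2+\mu)/(2sK)
\end{array}
\label{der}
\end{equation}

In cases I--III we choose $\mu$ so that, at zero gaps, the derivative of $f_v$
with respect to each gap is non-negative. An edge is {\it soft} if this
derivative is zero and {\it hard} otherwise. Let $Y$ be the sum of the hard
gaps of the cell. A superscript $\circ$ means that the hard gaps have been set
to zero in each triangle. For small $\eta$,
\begin{equation}
f_v\ge f_v^\circ+cY .
\label{hard}
\end{equation}
By \eqref{lagr} and \eqref{hard}, it suffices to show that
\begin{equation}
f_v^\circ\ge a-a_0+\tfrac12\mu\kappa-C\eta Y.
\label{soft}
\end{equation}

\medskip\noindent{\it Case I.}
Take $\mu=2-s^2$. The entries of \eqref{der} are $0$, $H/s$, $2\rho/K$ and
$\rho/(sK)$, so the soft edges are the $LL$ edges. Let $\alpha+u_j$, with
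$u_j\ge0$, be the apex angles of the $LLS$ triangles $T^\circ$ at $v$. The
angle sum at $v$ gives $\sum u_j=\kappa+O(Y)$. We have $f_v^\circ=\sum J(u_j)$,
where
\[
J(u)=\tfrac12s^2\sin(\alpha+u)-H+\tfrac12\mu u .
\]
This function is concave near $0$, and $J(0)=J'(0)=0$. Hence
\[
\sum J(u_j)\ge J\Bigl(\sum u_j\Bigr)\ge J(\kappa)-C\eta Y,
\]
which is \eqref{soft}.

\medskip\noindent{\it Case II.}
Take $\mu=s^2-2\rho^2$. The entries of \eqref{der} are $2\rho/H$,
$\rho^2/(sH)$, $0$ and $\rho K/s$. The soft edges are the $SS$ edges at $v$
lying between two $LSS$ triangles. On the $j$th such edge both triangles
$T^\circ$ have the same apex angle $\beta+u_j$, and half of each is in the
cell. Now $\sum u_j=-\kappa+O(Y)$, and the same argument applies with
\[
J(u)=\tfrac12s^2\sin(\beta+u)-\rho K-\tfrac12\mu u .
\]

\medskip\noindent{\it Case III.}
Take $\mu=s^2$. The entries of \eqref{der} are $H$, $0$, $-\rho^2/K$ and
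$\rho s/K$. The negative one affects only the two $SS$ edges at $v$. For these
the derivative of $f_v$ is
\[
\frac{\rho}{3\sqrt3}-\frac{\rho^2}{2K},
\]
which is positive because $27\rho^2<8.1<8.3<4K^2$ near $r_2$. So the only soft
edge is the one from $v$ to its middle large neighbor. The two angles beside
it at $v$ have negative derivative with respect to its gap. Therefore the
angle sum at $v$ forces this gap to be $\bar g+O(Y)$, where $\bar g\ge0$ is
the gap which changes each of these angles by $\kappa/2$. At $\bar g$ the cell
has area $a$ (appendix \ref{a_form}), so there
$f_v^\circ=a-a_0+\mu\kappa/2$. The derivative of $f_v^\circ$ is $O(\eta)$, and
\eqref{soft} follows.

\medskip\noindent{\it Case IV.}
For $i=8$ a cell is an acute triangle with sides at least $2$, so its area is
at least $\sqrt3$. For $i=9$ the cells of three mutually adjacent small discs
fill such a triangle, and a transfer gives \eqref{local}.

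For $i=4$ the cell is a nearly square quadrilateral. Let $\zeta$ be one of its
angles and $Y$ the sum of the gaps of its sides. At the square, with $\zeta$
fixed, the area has derivative $1$ with respect to each side. So
$a_v\ge4\sin\zeta+cY$. The rhombus with side $2$ and angle $\zeta$ is within
$O(Y)$ of the cell, and so contains a point at distance at least $s-O(Y)$ from
all its vertices. Let $\zeta'=\min(\zeta,\pi-\zeta)$. The short diagonal cuts
the rhombus into two triangles of circumradius $1/\cos(\zeta'/2)$, and every
point of a triangle is within the circumradius of some vertex. Since
$\cos\alpha'=1/s$, we get $\zeta'\ge2\alpha'-O(Y)$. Both angles are
$\pi/2+O(\eta)$, so
\[
a_v\ge4\sin2\alpha'+(c-C\eta)Y\ge8H/s^2 .
\]

\medskip\noindent{\it Case VI.}
For $i=5$, the six cells around a small disc which is not a key disc fill a
hexagon close to the regular one of side $2$. Let $G$ be the sum of the gaps
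of its $18$ triangles. With $\mu=1-\rho^2$ all the derivatives of $F$ are
positive, and the sum of $\phi_S$ over these triangles is always $14\pi$. So
the area of the hexagon is at least $6\sqrt3+cG-C\tau$, and we may assume
$G=O(\tau)$. At the regular hexagon the area is stationary under deformations
that keep the sides, and has positive derivative with respect to each side.
Hence the area is at least $6\sqrt3-C\tau^2$, and a transfer gives
\eqref{local}.

For $i=6$ take $\mu=-s^2$. In each triangle the derivative of $F$ is zero for
$LS$ edges and positive for $SS$ edges. The apex angle of an $LSS$ triangle
has negative derivative with respect to each leg. So the angle sum at a large
disc bounds the $LS$ gaps there by $C(\tau+Y)$, where $Y$ is the sum of the
$SS$ gaps around it. Their squares are then $O(\tau^2+\eta Y)$. The terms
$\eta Y$ are absorbed by the linear terms from the $SS$ edges, and we get
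$\av{f_v+C\tau^2}\gtrsim0$. The packing in appendix \ref{a_pack} has $SS$ gaps
zero and $LS$ gaps $O(\tau)$, so it has $f=O(\tau^2)$. Thus
$a-a_0+\mu\kappa/2=O(\tau^2)$, and \eqref{lagr} gives \eqref{local}.

\section{Local proof to the right of $r_2$}
\label{s_right}

Case V is harder, because shields and triangles can be assembled in many ways.
These have the same density at $r_2$ but not beyond it. Tilings by shields and
triangles were studied by Fernique and Sizova \cite{fsi}, from whom we borrow
the words shield and fault. We prove what we need about them.

An edge is {\it shared} if it lies between two shields. A large disc is a
{\it fault} if it is an end of a shared edge. By lemma \ref{l_struct}(c), this
happens exactly when its two $LLL$ triangles have an edge in common.

Two shared edges of a shield cannot be consecutive, by lemma
\ref{l_struct}(c). Nor can they be separated by just one edge: the $LLL$
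triangle on that edge would have $LLL$ triangles on its other two sides, so
three of them would meet at a vertex. Thus a shield has at most two shared
edges, and if it has two they are opposite. In that case we call the shield
{\it full}, and its two remaining vertices {\it marked}. They are not faults;
one is sharp and the other blunt.

Let $M$ be a marked vertex of a full shield and $MPQ$ an $LLL$ triangle, with
$MQ$ on that shield. Then $Q$ is a fault, so $PQ$ lies between two $LLL$
triangles, and $P$ is a fault too. This holds for both $LLL$ triangles at $M$,
so the other shield at $M$ is also full. It follows that the key discs fall
into triples of two kinds: the three small neighbors of a marked vertex, and
the three small discs of a shield which is not full. In a triple of the second
kind, a disc is {\it free} if neither of the two $LL$ edges opposite it is
shared. At least two of the three are free.

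Take
\[
\mu=2-s^2,\qquad h=\frac H{\sqrt3}\approx0.680,\qquad
\lambda=\frac{2h}{1+h}\approx0.810 .
\]
We modify $F(T)$ by adding $\lambda\phi$ for each angle $\phi$ at a marked
vertex and subtracting $\phi/2$ for each angle at a free disc. Let $\omega_e$
be the sum, over the two triangles at $e$, of the derivative of $F$ with
respect to $g_e$ at $T^\rho$. We claim that $\omega_e=0$ on shared edges and
on $LL$ edges at marked vertices, and $\omega_e>0$ on all other edges. In this
section these are the soft and hard edges, respectively.

Before the modification the derivatives are those of case I. The tight
triangles are acute, so an angle increases with the opposite side and
decreases with the adjacent sides. Thus a marked vertex lowers $\omega_e$ only
on the edges at that vertex. On the $LL$ edges there,
\[
\omega_e=\frac1{\sqrt3}-\frac\lambda{2\sqrt3}-\frac\lambda{2H}=0 .
\]
On the $LS$ edges there, an $LLS$ triangle contributes
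$(H-\lambda\cot\alpha)/s>0$ and an $LSS$ triangle contributes
$(1-\lambda)\rho/(sK)>0$. A free disc lowers $\omega_e$ only on the edges
opposite it. These are not shared and have no marked end. For such edges of
type $LL$, $LS$ and $SS$, $\omega_e$ is at least
\[
\frac1{\sqrt3}-\frac1{2H},\qquad
\frac Hs+\frac\rho{sK}-\frac s{4\rho K},\qquad
\frac{2\rho}K+\frac\rho{\sqrt3}-\frac1{2\sqrt3\rho},
\]
which are about $0.15$, $0.52$ and $0.54$. On a shared edge neither triangle
is modified. This proves the claim.

Let $R(T)$ be $F(T)-F(T^\rho)$ minus its linear part in the gaps. Its
derivatives are $O(\eta)$, so $R(T)-R(T^\circ)$ is $O(\eta)$ times the hard
gaps of $T$. The tight angles at a large disc sum to
$4\alpha'+\beta+2\pi/3=2\pi+\kappa$. So in place of \eqref{lagr} we obtain
\begin{equation}
\av{a_v-a_0+\tfrac12\mu\kappa}\gtrsim
c\av{g_e}_{\rm hard}+\av{R(T^\circ)}
+\av{\lambda\kappa}_{\rm marked}+\av{\tfrac12\kappa}_{\rm free}.
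\label{lagr2}
\end{equation}
Put $B=3(a-a_0+\mu\kappa/2)$. We will distribute the last three terms among
the triples so that each gets at least $B-C\eta Y$, where $Y$ is the sum of
the hard gaps within distance $4$. After transfers the errors are absorbed by
the first term, and \eqref{local} follows.

Consider first the triple of a marked vertex $M$. It gets $\lambda\kappa$,
together with $R(T^\circ)$ for its six $LLS$ triangles and the two $LLL$
triangles at $M$. Say that an $LL$ edge has {\it opening} $u\ge0$ if its
length is $\ell(u)=2s\sin((\alpha+u)/2)$. Its gap is then $Hu+O(u^2)$. Let
$MPQ$ be one of the two $LLL$ triangles, with $MQ$ on the shield that is sharp
at $M$. Let $u$ and $\psi$ be the openings of $MQ$ and $MP$. The shield
containing $MP$ is sharp at $P$. By the angle sum at the key disc next to that
corner, the shared edge at $P$ has opening $\kappa-\psi+O(Y)$.

We first show that
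\begin{equation}
\psi\le u/2+CY .
\label{cone}
\end{equation}
Let $M'PQ$ be the other triangle on $PQ$, and let $u'$ and $\psi'$ be the
openings of $M'P$ and $M'Q$. The four $LLS$ angles at $P$ fall short of their
tight values by a total of $\frac12[\psi+2(\kappa-\psi)+u']+O(Y)$. To first
order the two $LLL$ angles at $P$ exceed $\pi/3$ by $h(u-\psi/2)$ and
$h(\psi'-u'/2)$. The situation at $Q$ is the same with primed and unprimed
letters exchanged. So the angle sums at $P$ and $Q$ give
\begin{align*}
(1+h)u'&=(1-h)\psi+2h(u+\psi'),\\
(1+h)u&=(1-h)\psi'+2h(u'+\psi),
\end{align*}
up to errors $O(\eta(u+\psi+u'+\psi')+Y)$. The second equation shows that
$\psi$, $u'$ and $\psi'$ are $O(u+Y)$, so the errors are $O(\eta u+Y)$. Up to
such errors, $u'\ge\lambda u$ and
$u\ge\lambda(u'+\psi)\ge\lambda^2u+\lambda\psi$. Since
$(1-\lambda^2)/\lambda<0.43$, we have \eqref{cone}.

Let $w_\pm=(u_\pm,\psi_\pm)$ be the pairs of openings for the two $LLL$
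triangles at $M$. The triple gets
$\lambda\kappa+\Lambda(w_+)+\Lambda(w_-)+O(\eta Y)$, where $\Lambda$ is the
sum of $R$ over one $LLL$ triangle and three $LLS$ triangles with openings
$u$, $\psi$ and $\kappa-\psi$. Thus $\nabla\Lambda=O(\eta)$. Up to an affine
function,
\[
\Lambda(u,\psi)=\tfrac12s^2\bigl[\sin(\alpha+u)+\sin(\alpha+\psi)
+\sin(\alpha+\kappa-\psi)\bigr]+A+\lambda\gamma .
\]
Here $A$ is the area of the triangle with sides $\ell(u),\ell(\psi),2$, and
$\gamma$ is its angle opposite the last side. By appendix \ref{a_form},
\[
\Lambda_{uu}<-2,\qquad\Lambda_{\psi\psi}<0,\qquad\Lambda_{u\psi}<1
\]
for small $\eta$. Integrating the Hessian over the parallelogram spanned by
$w_+$ and $w_-$, and using \eqref{cone}, we find
\begin{align}
\Lambda(w_+)+\Lambda(w_-)-\Lambda(w_++w_-)-\Lambda(0)
&\ge2u_+u_--u_+\psi_--u_-\psi_+\nonumber\\
&\ge c\,|w_+||w_-|-C\eta Y .
\label{subadd}
\end{align}

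Next put $\Gamma(u,\psi)=(u,\ \frac12(u+\psi)+\frac\pi3-\gamma)$. The angle
sums at the key disc next to the sharp corner at $M$, and at $M$ itself, say
that
\[
\Gamma(w_+)+\Gamma(w_-)=(\kappa,\kappa)+O(Y).
\]
We have $\Gamma(0)=0$, and the linear part of $\Gamma$ is
$(u,\frac12(1+h)(u+\psi))$. So $\Gamma$ is invertible near $0$. The point
$\bar w=\Gamma^{-1}(\kappa,\kappa)$ is the pair $(\kappa,\psi)$ in the
definition of $a$, and for it
\begin{equation}
\psi=\frac{1-h}{1+h}\,\kappa+O(\kappa^2).
\label{psi}
\end{equation}
Since $\Gamma(w_++w_-)=\Gamma(w_+)+\Gamma(w_-)+O(|w_+||w_-|)$, we get
$w_++w_-=\bar w+O(|w_+||w_-|+Y)$. As $\nabla\Lambda=O(\eta)$, inequality
\eqref{subadd} shows that the triple gets at least
\[
\lambda\kappa+\Lambda(\bar w)+\Lambda(0)-C\eta Y .
\]
When $w_+=\bar w$, $w_-=0$ and $Y=0$, the eight triangles exceed their tight
areas by $3(a-a_0)$. Their angles exceed the tight ones by $3\kappa$ in total
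at the small discs and by $-\kappa$ at $M$. The linear parts removed in
forming $R$ sum to zero. Hence
\[
\lambda\kappa+\Lambda(\bar w)+\Lambda(0)=B,
\]
as required. This also shows that $B=\lambda\kappa+O(\kappa^2)$.

A triple of the second kind gets at least $\kappa$ from its free discs. It
also gets $R(T^\circ)$ from its triangle on the shared edge, if there is one.
That edge has opening at most $\kappa+O(Y)$, so this term is
$O(\kappa^2+\eta Y)$. Since $\lambda<1$, the total is at least $B-C\eta Y$.
Every triangle with a soft side has now been used once, and the others have
$R(T^\circ)=0$. This proves \eqref{local} in case V.

\section{Global proof of the bound}
\label{s_global}

Put $\tilde\delta=\pi(n_L+n_S\rho^2)/\tilde a=\delta_i+O(\tau)$. Let $X$ be
$\tilde\delta$ times the area of a period, minus the area of the original
discs in it. We must show that $X\ge0$. Define
\[
\hat E(T)=\tilde\delta A(T)-D(T)-E^*(T),
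\]
where $D$ is computed with radii $1$ and $\rho$. Then
$\hat E(T)=O(G(T)+\tau)$. If $n$ discs were added, proposition \ref{p_bf}(a)
gives
\begin{equation}
X=\pi\rho^2n+\av{\hat E(T)}+X_1,\qquad
X_1=\sum_vV_v+\sum_T\chi(T)\hat E(T).
\label{split}
\end{equation}

We start with the middle term. We have
$D(T)=\frac\pi2-\frac12(1-\rho^2)\phi_S(T)$. The differences $\phi-\phi^*$
cancel around each vertex that is not a defect, so transfers let us replace
$\phi_S(T)$ by $\phi_S(T^*)$. We then transfer to the cells. A cell has the
same composition as in $P_i$. So it contains $2(n_L+n_S)$ triangles, over
which $\phi_S(T^*)$ sums to $2\pi n_S$ and $E^*$ sums to zero. Therefore, by
\eqref{local},
\begin{equation}
\av{\hat E(T)}\simeq\av{\tilde\delta a_v-\pi(n_L+n_S\rho^2)}
=\tilde\delta\av{a_v-\tilde a}\gtrsim0 .
\label{far}
\end{equation}

We bound $X_1$ in two ways. Let $\Phi(T)$ be the sum of $|\phi-\phi^*|$ over
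the corners of $T$. Because $m'>m$ and $Z'>Z$, we have
$p'\ge p+c|\phi-\phi^*|$. So proposition \ref{p_bf}(c) gives
\[
\hat E(T)\ge\sum_{\rm corners}(p-V)+\sum_{\rm sides}U+c\,\Phi(T)-C\tau .
\]
Multiply by $\chi(T)$ and sum. By proposition \ref{p_bf}(b),
$U=O(G(T)+\tau)$, so these terms can be transferred to the edges, where their
sums are non-negative. We also move each term $p-V$ to its vertex $v$. If $v$
is a defect this changes nothing, since $\chi=1$ near $v$. If not, then
$V_v=0$, so the terms $p-V$ at $v$ have non-negative sum. Each is at most
$m|\phi-\phi^*|$, so each is $O(G_v+\tau)$ in absolute value, and the move is
a transfer. Finally $V_v=\chi(v)V_v$ for all $v$, and the sum of $p$ around
$v$ is non-negative. Thus
\begin{equation}
X_1\gtrsim c\sum_T\chi(T)\Phi(T).
\label{near1}
\end{equation}

For the second bound we claim that every triangle satisfies
\[
\hat E(T)\ge c\,G(T)-C\Phi(T)-C\tau .
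\]
All the quantities are bounded, so we may assume $\Phi(T)$ is small. Choose
$\sigma\ge1$ so that one side of $\sigma T^*$ equals the corresponding side of
the dilated triangle $T$. The other sides then agree up to $O(\Phi)$. Hence
$\hat E(T)=\delta_i(\sigma^2-1)A(T^*)+O(\Phi+\tau)$ and
$G(T)\le C(\sigma-1+\Phi+\tau)$, which proves the claim.

The numbers $V_v$ take finitely many values. If $V_v<0$, proposition
\ref{p_bf}(c) gives $m\sum|\phi-\phi^*|\ge|V_v|$, with the sum taken around
$v$. So $V_v\ge c-C\sum|\phi-\phi^*|$ whenever $V_v\ne0$. If there are $n'$
such vertices, we obtain
\begin{equation}
X_1\gtrsim c\sum_v\chi(v)G_v+cn'-C\sum_T\chi(T)\Phi(T).
\label{near2}
\end{equation}
A convex combination of \eqref{near1} and \eqref{near2} eliminates $\Phi$.
With \eqref{split}, \eqref{far} and the definition of $\mathcal E$, this gives
\[
X\ge c(n+n')+(c-C\theta)\sum_v\chi(v)G_v-C\tau\sum_v\chi(v).
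\]

Fix $\theta$ so that $C\theta\le c/2$, and let $N$ be the number of defects.
Each defect is counted by $n$ or $n'$ or has $\chi(v)G_v>\eta$. So the first
two terms total at least $c\eta N/2$. Edges have bounded length and centers
are separated, so there are $O(k^2)$ vertices within graph distance $k$ of a
defect. Hence $\sum_v\chi(v)\le C_\theta N$, with $C_\theta$ depending only on
$\theta$. We conclude that
\[
X\ge(c\eta/2-CC_\theta\tau)N\ge0
\]
once $\tau$ is smaller than some $\epsilon$ which does not depend on the
packing. So $\delta(\rho)\le\tilde\delta$. Together with appendix
\ref{a_pack}, this proves the theorem.

\appendix

\section{Formulae for triangles}
\label{a_form}

Let $x_j$ be the side opposite the angle $\phi_j$. Heron's formula and the law
of cosines give
\[
\frac{\partial A}{\partial x_0}=\frac{x_0}2\cot\phi_0,\qquad
\frac{\partial\phi_0}{\partial x_0}=\frac{x_0}{2A},\qquad
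\frac{\partial\phi_0}{\partial x_1}=-\frac{\cot\phi_2}{x_1}.
\]
For the tight $LLS$ triangle, the derivatives with respect to the base and a
leg are $(H^2-1)/(2H)$ and $s/(2H)$ for the area, and $1/H$ and $-1/(sH)$ for
the apex angle. For the tight $LSS$ triangle they are $(K^2-\rho^2)/(2K)$ and
$s\rho/(2K)$ for the area, and $1/K$ and $-\rho/(sK)$ for the apex angle. This
yields \eqref{der}.

In case III the two deformed triangles have angle
$\alpha+\kappa/2=5\pi/6-\beta'$ at $v$. Its sine is $b/s$ and its cosine is
$(K-\sqrt3\rho)/(2s)$. So their common side has length
$x=(K-\sqrt3\rho)/2+\sqrt{4-b^2}$, and the area of the cell is
\[
bx+\rho K+\frac{\rho^2+2}{\sqrt3}=\frac{2+b^2}{\sqrt3}+b\sqrt{4-b^2}=a .
\]

For section \ref{s_right}, consider the triangle with sides $y,z,2$ and angle
$\gamma$ opposite the last side. At $y=z=2$,
\[
\sqrt3\,(A_y,A_{yy},A_{yz})=(1,-\tfrac56,\tfrac23),\qquad
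\sqrt3\,(\gamma_y,\gamma_{yy},\gamma_{yz})=(-\tfrac12,-\tfrac1{12},\tfrac23).
\]
Also $\ell'(0)=H$ and $\ell''(0)=-1/2$. So at $u=\psi=0$ and $\rho=r_2$, where
$H\approx1.1779$,
\begin{align*}
\Lambda_{uu}&=-H-\frac{(10+\lambda)H^2}{12\sqrt3}-\frac{2-\lambda}{4\sqrt3}
\approx-2.07,\\
\Lambda_{\psi\psi}&=\Lambda_{uu}-H\approx-3.25,\qquad
\Lambda_{u\psi}=\frac{2(1+\lambda)H^2}{3\sqrt3}\approx0.97 .
\end{align*}

\section{The optimal packings}
\label{a_pack}

Start from the triangulation of a periodic compact packing for $r$. Give the
small discs radius $\rho$, and give the edges periodic non-negative gaps of
size $O(\tau)$. If every angle sum is $2\pi$, the triangles tile the plane.
For small $\tau$ the discs then form a packing, since non-adjacent discs were
a positive distance apart. A period has twice as many triangles as vertices,
so the mean angle sum is automatically $2\pi$. It therefore suffices that some
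vertices have angle sum $2\pi$ and the others all have equal angle sums. The
same remark, at $\rho=r$, shows that the triangulations described below are
those of compact packings.

In case I we open one $LL$ edge opposite each key disc until the apex angle is
$\alpha+\kappa$. For $i=3,5,9$ we open all the $LL$ edges of $P_i$. For $i=8$
the large discs form a triangular lattice, and for $i=7$ we take them to form
a rhombic lattice with two small discs in each rhombus. In both we open the
$LL$ edges of one direction. For $i=4$ the large discs are at the points
$(2j,2k)$, and we open the edges from $(2j,2k)$ to $(2j+2,2k)$ with $j+k$
even. Flipping these edges, that is, replacing each by the $SS$ edge across
it, gives a triangulation for $i=1$. There we open the remaining horizontal
$LL$ edges.

In case II we open one soft edge at each key disc until the apex angles are
$\beta-\kappa$. For $i=1,6,7$ we open all soft edges. (For $i=6$ these are
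every second edge of the ring around a large disc.) For $i=3$ we take the
triangulation for $i=7$, flip the edges opened in case I, and open the new
edges. In case III we give every soft edge of $P_2$ the gap $\bar g$.

In all these packings the small discs have angle sum $2\pi$, the large discs
all have the same collection of angles, and each cell has area $a$.

For case V, line up translates of a shield so that a sharp corner of each is
at the opposite, blunt, corner of the next. Put an $LLL$ triangle on each side
of every such meeting point $M$. This makes a strip whose two boundaries
consist alternately of edges of shields and edges of triangles. Fill the plane
with its images under repeated half-turns about the midpoints of boundary
edges. Every shield is then full. Give the triangles on the upper side of the
strip the openings $\bar w=(\kappa,\psi)$, and leave those on the lower side
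tight. Give the shared edges opening $\kappa-\psi$ on the upper side and
$\kappa$ on the lower side. These openings are non-negative by \eqref{psi}.
They are consistent, since the half-turns join upper sides to upper sides and
lower sides to lower sides.

The two openings opposite each small disc total $\kappa$, so its angle sum is
$2\pi$. The angle sum at $M$ is $2\pi$ because
$\Gamma(\bar w)=(\kappa,\kappa)$. At a fault on the lower side two angles are
reduced by $\kappa/2$, which brings the sum from $2\pi+\kappa$ to $2\pi$. The
faults on the upper side are all equivalent under the symmetries. So we have a
packing, and its mean cell area is $a$.

In case IV with $i=4$, put the large discs on the rhombic lattice with side
$2$ and angle $2\alpha'$. Cut each rhombus along its short diagonal and put a
small disc at the circumcenter of one half. For $\rho\le r_i$ with $i=5,8,9$,
shrink the small discs of $P_i$. For $\rho\ge r_6$, dilate $P_6$ by $\rho/r_6$
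and shrink the large discs back to radius $1$. Each of these packings has area
$a$ per key disc.

\end{document}
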